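# A short proof of the classification of Hecke symmetries of the polynomial algebra in three variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skryabin classified the Hecke symmetries on a 3-dimensional space whose symmetric algebra is the commutative polynomial algebra, over any field of characteristic ≠ 2. We give a short, self-contained proof. The form of the solutions is forced by the fact that commuting 2×2 matrices are proportional modulo scalars. The braid equation is then decided by evaluating it at three points of a conic. A supplement extends the classification to characteristic 2.

## 1. The theorem and its background

Let $V$ be a 3-dimensional vector space over a field $k$. We write $xy$ for $x\otimes y$. We regard $\Lambda^2=\Lambda^2V$ and $\Lambda^3=\Lambda^3V$ as spaces of tensors, by means of $x\wedge y=xy-yx$ and
$$x\wedge y\wedge z=(x\wedge y)z-(x\wedge z)y+(y\wedge z)x=x(y\wedge z)-y(x\wedge z)+z(x\wedge y).$$
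Every bivector is decomposable, and the pairing $V\times\Lambda^2\to\Lambda^3$ is perfect. For $\xi\in V^*$, let $\iota_\xi$ denote contraction with $\xi$ in the exterior algebra. On $\Lambda^2$ it agrees with $\xi\otimes1$. For an operator $X$ on $V^{\otimes2}$, put $X_1=X\otimes1$ and $X_2=1\otimes X$.

A *Hecke symmetry* with parameter $q\in k^\times$ is an operator $R$ on $V^{\otimes 2}$ satisfying
$$R_1R_2R_1=R_2R_1R_2,\qquad (R-q)(R+1)=0$$
(Gurevich [3]). Its symmetric algebra is the quotient of the tensor algebra by the ideal generated by $\operatorname{Im}(q-R)$. This is the ordinary symmetric algebra of $V$ exactly when
$$\operatorname{Im}(q-R)=\Lambda^2 .$$
Let $\mathcal H_q$ be the set of Hecke symmetries with parameter $q$ that have this property.

Given $s\in k$, a symmetric bilinear form $g$ on $V$, and a bivector $t=a\wedge b$, put
$$Tx=g(b,x)a-g(a,x)b,\qquad \Delta=g(a,a)g(b,b)-g(a,b)^2,$$
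$$Y_{s,g,t}(xy)=s\,x\wedge y+g(x,y)\,t+x\wedge Ty+y\wedge Tx. \tag{1}$$
These depend on $(g,a,b)$ only through the operator $F(xy)=g(x,y)\,t$. The operators $F$ that arise in this way are exactly the linear maps $V^{\otimes2}\to\Lambda^2$ of rank at most 1 with $F(xy)=F(yx)$.

**Theorem 1** (Skryabin [8, Theorems 5.1 and 5.2]). *Let $\operatorname{char}k\ne2$, $q\in k^\times$ and $s=(q+1)/2$. Then $\mathcal H_q$ consists exactly of the operators $R=q-Y_{s,g,t}$, that is,*
$$R(xy)=\tfrac{q-1}2\,xy+\tfrac{q+1}2\,yx-g(x,y)\,a\wedge b-x\wedge Ty-y\wedge Tx,$$
*for which $(q-1)^2=-4\Delta$. The map $R\mapsto(q,F)$ is a $GL(V)$-equivariant bijection from $\bigcup_q\mathcal H_q$ onto the set of pairs $(q,F)$ as above that satisfy this equation.*

**Previous work.** Ewen and Ogievetsky [2] classified quantum $GL(3)$ groups up to twisting by a case analysis. Theorem 1 is due to Skryabin, and his is the only earlier proof I know of. It has three stages:

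1. A part of the braid equation is written in coordinates and converted into a quadratic identity in five vector variables [8, §2].
2. That identity is solved, and the candidate solutions are substituted back into it [8, §3].
3. The rest of the braid equation is verified by a separate computation, with a lift to characteristic 0 to cover characteristic 3 [8, §4].

Shishmarov and Skryabin [7] extended the method of the first stage to twisted polynomial algebras and reduced their problem to Theorem 1. Both papers exclude characteristic 2 from their main theorems.

**What is new.** I keep Skryabin's idea of recovering $Y=q-R$ from the expression $x\wedge Y(xy)$. Formula (2) below is his formula (3.7), and the factorization in Lemma 2 is his (3.5). The new part is the whole treatment of the braid equation.

* Lemma 2 obtains the factorization from commuting operators on a plane, without coordinates.
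* Lemma 3 computes the entire braid defect of every operator (1) in a single calculation. This gives both the necessity and the sufficiency of $(q-1)^2=-4\Delta$.

The five-variable identity, its verification, and the third stage are no longer needed, and characteristic 3 requires no special treatment. The proof occupies §§2–5 and uses no result from the references. The optional §6 treats characteristic 2.

Two ingredients have precedents. The commutation relation in Lemma 2 is the familiar commutativity of the entries in a column of a Manin matrix [5]. The calculation in Lemma 3 was suggested by the divided-difference operators of Lascoux and Schützenberger [4] and by the realization of Cremmer–Gervais matrices on polynomials (see [1], and compare [6]).

## 2. Linear algebra

**Lemma 1.** (a) *The operator $Y=Y_{s,g,t}$ acts on $\Lambda^2$ as the scalar $2s$, and*
$$z\wedge Y(xy)=s\,x\wedge y\wedge z+t\wedge\bigl(g(x,z)y+g(y,z)x-g(x,y)z\bigr). \tag{2}$$
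*In particular,*
$$x\wedge Y(xy)=g(x,x)\,t\wedge y. \tag{3}$$

(b) *Let $D:V^{\otimes2}\to\Lambda^2$ be a linear map that acts as a scalar on $\Lambda^2$ and satisfies $x\wedge D(xy)=0$ for all $x,y$. Then $D(xy)=c\,x\wedge y$ for a constant $c$.*

*Proof.* (a) The first claim holds because $Y(xy)-s\,x\wedge y$ is symmetric in $x,y$. Contracting $t\wedge y\wedge z=0$ with $g(x,\cdot)$, which sends $t$ to $-Tx$, gives
$$z\wedge y\wedge Tx=t\wedge\bigl(g(x,z)y-g(x,y)z\bigr).$$
Now wedge (1) with $z$, and use this identity together with the one obtained by exchanging $x$ and $y$. The result is (2).

(b) The trilinear expression $z\wedge D(xy)$ vanishes for $z=x$. It also vanishes for $z=y$, because $D(xy)-D(yx)$ is a multiple of $x\wedge y$. Hence it is alternating, and so equals $c\,z\wedge x\wedge y$ for a constant $c$. ∎

## 3. Commuting operators on a plane

**Lemma 2.** *Let $R\in\mathcal H_q$ and $Y=q-R$. There are a quadratic form $Q$ and a bivector $t$ such that $x\wedge Y(xy)=Q(x)\,t\wedge y$ for all $x,y$.*

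*Proof.* Define linear maps $f_x:V\to\Lambda^3$ by $f_x(y)=x\wedge Y(xy)$. It suffices to show that any two of them are linearly dependent. Indeed, all $f_x$ are then multiples of one nonzero map $y\mapsto t\wedge y$, and the coefficient $Q(x)$ is quadratic in $x$ because $f_x$ is.

Any two vectors lie in a plane $K=\ker\xi$ with $0\neq\xi\in V^*$. Define operators $L_y$ on $V$ by
$$L_yx=(\xi\otimes1)R(xy),\qquad\text{so that}\qquad L_zL_yx=(\xi\otimes\xi\otimes1)R_2R_1(xyz).$$
The braid equation says that $R_2R_1Y_2=Y_1R_2R_1$. Thus $R_2R_1$ maps $\operatorname{Im}Y_2=V\otimes\Lambda^2$ into $\operatorname{Im}Y_1=\Lambda^2\otimes V$, which is killed by $\xi\otimes\xi\otimes1$. Applying this to $xyz-xzy$ shows that *the operators $L_y$ commute*.

For $x\in K$ we have $L_yx=-\iota_\xi Y(xy)$. Hence $L_yx\in K$, since $\iota_\xi^2=0$, and
$$\iota_\xi f_x(y)=x\wedge L_yx .$$
The centralizer of a non-scalar $2\times2$ matrix $M$ is $k+kM$. So there is one $M\in\operatorname{End}K$ such that $L_y|_K=\mu(y)+\lambda(y)M$ for all $y$, with scalars $\mu(y)$ and $\lambda(y)$. Therefore
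$$\iota_\xi f_x(y)=\lambda(y)\;x\wedge Mx\qquad(x\in K,\ y\in V).$$
Since $\iota_\xi:\Lambda^3\to\Lambda^2K$ is an isomorphism of lines, the maps $f_x$ with $x\in K$ span a space of dimension at most 1. ∎

## 4. Three points on a conic

**Lemma 3.** *Let $\operatorname{char}k\neq2$. For arbitrary $s,g,t$, put $Y=Y_{s,g,t}$ and $\kappa=s^2+\Delta$. Then*
$$(Y_1Y_2-\kappa)(\Lambda^2\otimes V)\subseteq\Lambda^3, \tag{4}$$
$$Y_1Y_2Y_1-\kappa Y_1=Y_2Y_1Y_2-\kappa Y_2. \tag{5}$$

*Proof.* Both statements amount to polynomial identities in the entries of $g$. So we may assume that $k$ is algebraically closed and that $g$ is nondegenerate.

Consider the bases $x,y,z$ of $V$ that consist of isotropic vectors. Any three distinct points of the smooth conic $g(v,v)=0$ give such a basis, and the conic is infinite. Varying first $z$, then $y$, then $x$, we see that the corresponding tensors $xyz$ span $V^{\otimes3}$. It therefore suffices to fix one such basis, and to check (4) on $(x\wedge y)z$ and (5) on $xyz$.

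Write $t=t_1\,y\wedge z+t_2\,z\wedge x+t_3\,x\wedge y$, and put
$$m_1=t_1g(y,z),\qquad m_2=t_2g(z,x),\qquad m_3=t_3g(x,y),$$
$$A=m_2+m_3-m_1,\qquad B=m_3+m_1-m_2,\qquad C=m_1+m_2-m_3 .$$
By (2), the wedge products of $Y(xy)$ with $x$, $y$, $z$ are $0$, $0$, $(s+C)\,x\wedge y\wedge z$. Hence $Y(xy)=(s+C)\,x\wedge y$. In the same way $Y(uv)=p_{uv}\,u\wedge v$ for all distinct $u,v\in\{x,y,z\}$, where
$$\begin{aligned}p_{yz}&=s+A,& p_{zx}&=s+B,& p_{xy}&=s+C,\\ p_{zy}&=s-A,& p_{xz}&=s-B,& p_{yx}&=s-C.\end{aligned}$$

Next, $\Delta=\langle t,t\rangle$ for the symmetric form that $g$ induces on $\Lambda^2$. We have $\langle x\wedge y,x\wedge y\rangle=-g(x,y)^2$ and $\langle x\wedge y,y\wedge z\rangle=g(x,y)g(y,z)$, and likewise after cyclic permutations. Thus
$$\Delta=2(m_1m_2+m_2m_3+m_3m_1)-m_1^2-m_2^2-m_3^2=AB+BC+CA .$$

Using the two expansions of $x\wedge y\wedge z$ from §1, we now find
$$\begin{aligned}
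Y_1Y_2\bigl((x\wedge y)z\bigr)&=Y_1\bigl(p_{yz}(xyz-xzy)-p_{xz}(yxz-yzx)\bigr)\\
&=p_{xz}p_{yz}\,x\wedge y\wedge z+\bigl[p_{xy}p_{yz}+p_{xz}(p_{yx}-p_{yz})\bigr]\,(x\wedge y)z,\\[1ex]
Y_2Y_1\bigl(x(y\wedge z)\bigr)&=Y_2\bigl(p_{xy}(xyz-yxz)-p_{xz}(xzy-zxy)\bigr)\\
&=p_{xy}p_{xz}\,x\wedge y\wedge z+\bigl[p_{xy}p_{yz}+p_{xz}(p_{zy}-p_{xy})\bigr]\,x(y\wedge z).
\end{aligned}$$
Both square brackets equal
$$(s+C)(s+A)-(s-B)(A+C)=s^2+AB+BC+CA=\kappa .$$
The first formula thus proves (4). Since $Y_1(xyz)=p_{xy}(x\wedge y)z$ and $Y_2(xyz)=p_{yz}\,x(y\wedge z)$, both sides of (5) send $xyz$ to $p_{xy}p_{xz}p_{yz}\,x\wedge y\wedge z$. ∎

## 5. Proof of Theorem 1

Let $s=(q+1)/2$. For any $g$ and $t$, the operator $Y=Y_{s,g,t}$ satisfies $Y^2=(q+1)Y$ by Lemma 1(a). This is the quadratic relation for $R=q-Y$. Expanding with this relation and then applying (5) gives
$$R_1R_2R_1-R_2R_1R_2=q(Y_1-Y_2)-(Y_1Y_2Y_1-Y_2Y_1Y_2)=(q-\kappa)(Y_1-Y_2). \tag{6}$$
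Note that $\kappa=q$ is equivalent to $(q-1)^2=-4\Delta$.

*Sufficiency.* If $\kappa=q$, then $R$ satisfies the braid equation by (6). Since $\kappa\ne0$, (4) gives
$$\Lambda^2\otimes V\subseteq(\operatorname{Im}Y)\otimes V+\Lambda^3 .$$
Hence $9\le3\operatorname{rank}Y+1$, so $\operatorname{Im}Y=\Lambda^2$, also when $q=-1$. Thus $R\in\mathcal H_q$.

*Necessity.* Let $R\in\mathcal H_q$ and $Y=q-R$. By the quadratic relation, $Y$ acts on its image $\Lambda^2$ as $q+1$. Take $Q$ and $t$ from Lemma 2, and let $g$ be the symmetric form with $g(x,x)=Q(x)$. By (3), Lemma 1(b) applies to $D=Y-Y_{s,g,t}$, so $D(xy)=c\,x\wedge y$. Since $D$ vanishes on $\Lambda^2$, we get $2c=0$, and so $Y=Y_{s,g,t}$. The operators $Y_1$ and $Y_2$ have different images, so (6) forces $\kappa=q$.

*The bijection.* The pair $(q,F)$ determines $R$ by (1). Conversely, $q$ is the scalar by which $R$ acts on $V^{\otimes2}/\Lambda^2$. The symmetric map $F$ is then recovered from (3), which reads $F(xx)\wedge y=x\wedge Y(xy)$. These constructions commute with $GL(V)$. ∎

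## 6. Supplement: arbitrary characteristic

Lemmas 1(b) and 2 hold over every field. To include characteristic 2, it suffices to allow non-symmetric forms. For $\sigma\in k$, any bilinear form $h$, and $t=a\wedge b$, define $Z=Z_{\sigma,h,t}:V^{\otimes2}\to\Lambda^2$ by
$$z\wedge Z(xy)=\sigma\,x\wedge y\wedge z+t\wedge\bigl(h(z,x)y+h(y,z)x-h(y,x)z\bigr).$$
Put $\tau=h(a,b)-h(b,a)$ and $\delta=h(a,a)h(b,b)-h(a,b)h(b,a)$.

**Theorem 2.** *Over any field, $\mathcal H_q$ consists exactly of the operators $q-Z_{\sigma,h,t}$ for which*
$$2\sigma+\tau=q+1,\qquad \sigma^2+\sigma\tau+\delta=q .$$

*Proof.* First let $k=\mathbb Q$. Write $h=g+\omega/2$ with $g$ symmetric and $\omega$ alternating, so that $\omega(a,b)=\tau$. Then
$$t\wedge\bigl(\omega(z,x)y+\omega(y,z)x+\omega(x,y)z\bigr)=\tau\,x\wedge y\wedge z .$$
Indeed, both sides vanish if $t=0$. Otherwise they are alternating in $x,y,z$ and agree on a basis $a,b,z$.

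Comparing with (2), we get $Z=Y_{s,g,t}$ with $s=\sigma+\tau/2$. Also $\delta=\Delta+\tau^2/4$. Hence $Z$ acts on $\Lambda^2$ as $2\sigma+\tau$, and it satisfies (4) and (5) with $\kappa=\sigma^2+\sigma\tau+\delta$. These three statements are polynomial identities with integer coefficients in $\sigma$ and the coordinates of $h,a,b$. They therefore hold over every field.

Now let $k$ be arbitrary. Whenever $2\sigma+\tau=q+1$, the quadratic relation and (6) hold for $Y=Z$, so sufficiency follows as in §5.

Conversely, let $R=q-Y\in\mathcal H_q$. Take $Q$ and $t$ from Lemma 2, and choose a bilinear form $h$ with $h(x,x)=Q(x)$. Since $x\wedge Z_{0,h,t}(xy)=h(x,x)\,t\wedge y$, Lemma 1(b) applies to $Y-Z_{0,h,t}$. It gives $Y=Z_{\sigma,h,t}$ for some $\sigma$. Restriction to $\Lambda^2$ gives $2\sigma+\tau=q+1$, and then (6) gives $\kappa=q$. ∎
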